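\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lex}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\er}{\mathsf{e}_{\leq r}}
\newcommand{\far}[1]{\mathsf{e}_{>#1}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Exact Edge Isoperimetric Inequalities for\\ Powers of Hamming Graphs}
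\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H_{n,q}^r$ be the graph on $\{0,\ldots,q-1\}^n$ in which distinct words are adjacent when they differ in at most $r$ places. Lindsey solved its edge isoperimetric problem for $r=1$. Rashtchian and Raynaud gave approximate bounds for $q=2$ and $r\geq 2$, and asked about larger alphabets. When $q$ is a prime power and $n\leq q+1$, we solve the problem exactly, for every $r$ and every set size: initial segments of the lexicographic ordering are optimal in all the powers at once. This range of $n$ is best possible. In arbitrary dimension and over arbitrary alphabets, we prove that every subcube is exactly optimal whenever $q\geq C(n-r)$, for an absolute constant $C$. A linear condition of this kind is necessary. The inequality holds for pairs of sets, and is a supersaturation form of the Erd\H{o}s--Ko--Rado theorem for words. Finally, if $r\geq 2$ and $3\leq q\leq n-r$, then no ordering of the vertices solves the problem.
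\end{abstract}

\section{Introduction}

The edge isoperimetric problem for a graph $G$ asks how few edges can leave a set of $m$ vertices. When $G$ is regular, this is the same as asking how many edges the set can span, and we call a set \emph{optimal} if no set of the same size spans more. The most satisfying answer is an ordering of the vertices all of whose initial segments are optimal. A graph with such an ordering is said to have \emph{nested solutions}. Harper's book~\cite{harperbook} describes the theory and its applications.

The basic examples are the Hamming graphs. Write $[q]:=\{0,1,\ldots,q-1\}$, and for $x,y\in[q]^n$ let $d(x,y)$ be the number of coordinates in which $x$ and $y$ differ. The graph $H_{n,q}$ joins $x$ to $y$ when $d(x,y)=1$. The \emph{rank} of $x$ is $\sum_{i=1}^n x_iq^{i-1}$, and $\Lex_m$ denotes the set of words of rank less than $m$, that is, an initial segment of the lexicographic ordering. A \emph{$k$-dimensional subcube} is a set obtained by fixing $n-k$ coordinates; $\Lex_{q^k}$ is an example. The following theorem goes back to Harper~\cite{harper} for $q=2$ and to Lindsey~\cite{lindsey} in general.

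\begin{theorem}[The edge isoperimetric inequality for $H_{n,q}$]\label{thm:lindsey}
For every $m\leq q^n$, the set $\Lex_m$ is optimal in $H_{n,q}$.
\end{theorem}

This paper concerns the $r$th power $H_{n,q}^r$, which joins $x$ to $y$ when $1\leq d(x,y)\leq r$. Let $\er(\A)$ be the number of edges that $\A$ spans in this graph. We wish to determine
\[
D_q(m,n,r):=\max\{\er(\A):\ \A\subseteq[q]^n,\ |\A|=m\}.
\]

For $q=2$ the question was raised by Kahn, Kalai and Linial~\cite{kkl}, who answered it for $m=2^{n-1}$. Rashtchian and Raynaud~\cite{rr} gave bounds for general $m$, with examples matching them to within a factor $\exp(\Theta(r))$. Further bounds are due to Kirshner and Samorodnitsky~\cite{ks} and to Yu~\cite{yu}. Exact results are scarce. As Rashtchian and Raynaud point out, $H_{4,2}^2$ already has no nested solutions, because Hamming balls win at some sizes and subcubes at others. They close their paper by asking for edge isoperimetric inequalities for $H_{n,q}^r$ with $q\geq3$.

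Even deciding when $D_q(m,n,r)=\binom m2$ is a substantial problem. It asks for the largest size $N_q(n,r)$ of a subset of $[q]^n$ of diameter at most $r$, or equivalently of a family of words any two of which agree in at least $n-r$ places. Frankl and F\"uredi~\cite{ff} and Moon~\cite{moon} solved it for large alphabets. The complete answer is due to Ahlswede and Khachatrian~\cite{ak}; see also Frankl and Tokushige~\cite{ft}.

\begin{theorem}[The diametric theorem]\label{thm:diam}
Let $1\leq r\leq n$. For $0\leq i\leq r/2$, let $\F_i$ be the set of words in $[q]^n$ with at most $i$ nonzero entries among the first $n-r+2i$. Then $N_q(n,r)=\max_i|\F_i|$.
\end{theorem}

Here $\F_0$ is an $r$-dimensional subcube. For $r\geq 2$ it is extremal precisely when $q\geq n-r+1$.

\subsection{Our results}

Our first theorem extends Theorem~\ref{thm:lindsey} to all powers.

\begin{theorem}\label{thm:exact}
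Let $q$ be a prime power and let $1\leq r\leq n\leq q+1$. Then $\Lex_m$ is optimal in $H_{n,q}^r$ for every $m\leq q^n$, and
\[
D_q(m,n,r)=\binom m2-(q-1)^r\sum_{j=r}^{n-1}\binom{j-1}{r-1}\sum_{i=0}^{m-1}\floor{i/q^j}.
\]
\end{theorem}

The same proof covers every $q$, prime power or not, that is sufficiently large in terms of $n$ (Remark~\ref{rem:other}). Up to an additive constant, a nonincreasing function on $\{0,\ldots,n\}$ is a nonnegative combination of indicators of the intervals $\{0,\ldots,r\}$. Theorem~\ref{thm:exact} therefore gives a rearrangement inequality for Hamming space.

\begin{corollary}\label{cor:riesz}
Let $q$ be a prime power and $n\leq q+1$. For every nonincreasing function $\varphi$ and every $\A\subseteq[q]^n$ of size $m$,
\[
\sum_{x,y\in\A}\varphi(d(x,y))\ \leq\ \sum_{x,y\in\Lex_m}\varphi(d(x,y)).
\]
\end{corollary}

Taking $\varphi(w)=-w$ solves, in this range, the $q$-ary version of the minimum average distance problem of Ahlswede and Katona~\cite{ahlswedekatona}. Taking $\varphi(w)=z^w$ with $0<z<1$ finds a set of maximum noise stability of each size.

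For other alphabets in the same range, we obtain the exact answer at $q-1$ sizes on each scale.

\begin{theorem}\label{thm:allq}
Let $q\geq2$ be any integer and let $1\leq r\leq n\leq q+1$. Then $\Lex_m$ is optimal in $H_{n,q}^r$ whenever $m=aq^k$ for integers $1\leq a\leq q$ and $0\leq k<n$.
\end{theorem}

Our second main theorem places no bound on the dimension. As in the diametric theorem, only $n-r$ is restricted.

\begin{theorem}\label{thm:high}
There is an absolute constant $C$ with the following property. Let $1\leq r<n$ and $q\geq C(n-r)$. If $\A,\B\subseteq[q]^n$ satisfy $|\A||\B|\geq q^{2k}$ for an integer $k\geq0$, then
\[
\frac{|\{(x,y)\in\A\times\B:\ d(x,y)\leq r\}|}{|\A||\B|}\ \leq\ q^{-k}\sum_{i=0}^r\binom ki(q-1)^i .
\]
Equality holds when $\A=\B$ is a $k$-dimensional subcube, so every subcube is optimal in $H_{n,q}^r$. Moreover, $\er(\Lex_m)\leq D_q(m,n,r)\leq C\cdot\er(\Lex_m)$ for every $m\leq q^n$.
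\end{theorem}

The proof gives $C=10^{16}$, which we have not tried to optimize. For small alphabets the situation changes completely.

\begin{theorem}\label{thm:none}
If $r\geq2$ and $3\leq q\leq n-r$, then $H_{n,q}^r$ has no nested solutions.
\end{theorem}

In particular, for a prime power $q\geq3$, the square $H_{n,q}^2$ has nested solutions if and only if $n\leq q+1$.

\paragraph{Tightness.}
The range in Theorem~\ref{thm:exact} and Corollary~\ref{cor:riesz} cannot be extended for any $q$. A Hamming ball of radius one is a clique in $H_{n,q}^2$ with $1+n(q-1)$ vertices. This exceeds $q^2$ when $n\geq q+2$, whereas $\Lex_{q^2+1}$ is not a clique.

The condition in Theorem~\ref{thm:high} is best possible apart from the value of $C$. To see this, take $r=2$, $q\geq3$ and $n\geq9q$. Write $q^3$ as a sum of $\floor{q/3}$ integers between $3q^2$ and $6q^2$. Choose sets of these sizes inside the radius-one balls around distinct constant words. Their union has $q^3$ vertices and minimum degree at least $3q^2-1$, while the degree in a three-dimensional subcube is only $3q(q-1)$.

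\paragraph{Related Work.}
Counting distant pairs is the supersaturation problem for Theorem~\ref{thm:diam}. Its analogue for $k$-element sets was studied by Das, Gan and Sudakov~\cite{dgs}, who showed that small lexicographic families are optimal when the ground set is large. Frankl, Kohayakawa and R\"odl~\cite{fkr} obtained asymptotic bounds by averaging over a random Steiner system. That argument, which descends from Delsarte's code--anticode bound~\cite{delsarte}, is the closest precedent we know for Theorem~\ref{thm:exact}. Our proof averages over codes of all minimum distances greater than $r$ together, with weights chosen so that every distant pair is counted exactly once. This is what makes the bound exact at every size.

Using the weight distribution of a design that need not exist, as we do for Theorem~\ref{thm:allq}, follows Wilson~\cite{wilson}. Tokushige~\cite{tokushige} applied eigenvalue bounds to pairs of families of words. The induction behind Theorem~\ref{thm:high} is modelled on Moon's proof~\cite{moon} that $|\A||\B|\leq q^{2r}$ when $q\geq n-r+2$ and there are no distant pairs at all. Pach and Tardos~\cite{pt} combined her argument with entropy, as we do. To count distant pairs in such an induction, we need a function of $|\A||\B|$ that is exact for subcubes and is preserved by slicing. Constructing it is the main work of Section~\ref{sec:high}.

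\subsection{Notation and Preliminaries}

We write $z_+:=\max\{z,0\}$. For $\A,\B\subseteq[q]^n$, let $\far{r}(\A,\B)$ be the number of ordered pairs $(x,y)\in\A\times\B$ with $d(x,y)>r$. Thus
\begin{equation}\label{eq:complement}
\er(\A)=\binom{|\A|}2-\tfrac12\far{r}(\A,\A).
\end{equation}
For $j\geq r\geq1$, put $\gamma_{r,j}:=\binom{j-1}{r-1}(q-1)^r$.

\begin{proposition}\label{prop:lex}
If $x\in[q]^n$ has rank $i$, then exactly $\sum_{j\geq r}\gamma_{r,j}\floor{i/q^j}$ words of smaller rank are at distance more than $r$ from $x$. Hence
\begin{equation}\label{eq:lex}
\tfrac12\far{r}(\Lex_m,\Lex_m)=\sum_{j=r}^{n-1}\gamma_{r,j}\sum_{i=0}^{m-1}\floor{i/q^j}.
\end{equation}
\end{proposition}
\begin{proof}
Classify such words $y$ by the position $j$ of their $r$th disagreement with $x$. There are $\gamma_{r,j}$ choices for $(y_1,\ldots,y_j)$. The remaining coordinates contain a further disagreement, so they decide which word has smaller rank. This leaves $\floor{i/q^j}$ choices for them.
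\end{proof}

Let $P_r(k)$ be the probability that two independent uniform words of $[q]^k$ are at distance more than $r$, so that $P_r(k)=\Pr[\mathrm{Bin}(k,1-1/q)>r]$. Applying Proposition~\ref{prop:lex} to the last word of $[q]^k$ gives
\begin{equation}\label{eq:count}
q^kP_r(k)=\sum_{w>r}\binom kw(q-1)^w=\sum_{j\geq r}\gamma_{r,j}\big(q^{(k-j)_+}-1\big).
\end{equation}

For each $j\geq0$, define numbers $M_j(0),M_j(1),\ldots$ by the triangular system
\begin{equation}\label{eq:M}
\sum_{w=0}^k\binom kw(q-1)^wM_j(w)=q^{(k-j)_+}\qquad(k=0,1,2,\ldots).
\end{equation}
In particular $M_j(0)=1$, and $M_j(w)=0$ for $1\leq w\leq j$. These numbers form the normalized weight distribution of a maximum distance separable (MDS) code of redundancy $j$; see~\cite[Chapter~11]{ms}. They are defined whether or not such a code exists. The following identity underlies all of our upper bounds.

\begin{proposition}\label{prop:decomp}
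For all $r,w\geq1$, the sum $\sum_{j\geq r}\gamma_{r,j}M_j(w)$ equals $1$ if $w>r$, and equals $0$ otherwise.
\end{proposition}
\begin{proof}
A function $u$ on the positive integers is determined by the sums $\sum_{w=1}^k\binom kw(q-1)^wu(w)$ for $k\geq1$. By \eqref{eq:M} and \eqref{eq:count}, these sums agree for the two functions in question.
\end{proof}

For $0\leq j\leq n$, let $\mathbf M_j$ be the matrix indexed by $[q]^n$ with entries $M_j(d(x,y))$. We identify $[q]$ with $\mathbb Z_q$. The \emph{support} of a character of $\mathbb Z_q^n$ is the set of coordinates on which it depends.

\begin{proposition}\label{prop:M}
The following hold.
\begin{itemize}
\item[(i)] If $1\leq w\leq q+1$, then $0\leq M_j(w)\leq q^{-j}\big(\frac q{q-1}\big)^{w-1}$.
\item[(ii)] A character with support of size $w$ is an eigenvector of $\mathbf M_j$ with eigenvalue $q^{n-j}M_{n-j}(w)$.
\end{itemize}
\end{proposition}
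\begin{proof}
For $w\geq 1$, binomial inversion of \eqref{eq:M} followed by Pascal's rule gives
\[
(q-1)^wM_j(w)=\sum_{i=0}^w(-1)^i\binom wiq^{(w-i-j)_+}=(q-1)\sum_{i=0}^{w-j-1}(-1)^i\binom{w-1}iq^{w-j-1-i}.
\]
If $w\leq q+1$, the terms of the last sum are nonincreasing in absolute value. The sum then lies between $0$ and $q^{w-j-1}$, which proves (i).

For (ii), the eigenvalue at $\chi$ is $\sum_yM_j(d(0,y))\chi(y)$. It depends only on the size $w$ of the support, because every nontrivial character of $\mathbb Z_q$ sums to $-1$ over the nonzero elements. Call it $\lambda(w)$. Sum over all characters with support inside a fixed $k$-set $T$. Only words $y$ vanishing on $T$ contribute, so \eqref{eq:M} gives
\[
\sum_{w=0}^k\binom kw(q-1)^w\lambda(w)=q^k\cdot q^{(n-k-j)_+}=q^{n-j}\cdot q^{(k-(n-j))_+}\qquad(0\leq k\leq n).
\]
Thus $\lambda/q^{n-j}$ solves the system that defines $M_{n-j}$.
\end{proof}

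\section{The prime power case}\label{sec:exact}

An \emph{MDS code of redundancy $j$} is a set $\Code\subseteq[q]^n$ that meets every $j$-dimensional subcube in exactly one point. If $q$ is a prime power and $n\leq q+1$, one exists for each $j<n$. Indeed, evaluate the polynomials of degree less than $n-j$ over $\mathbb F_q$ at $n$ points of $\mathbb F_q\cup\{\infty\}$, where the value at $\infty$ is the coefficient of degree $n-j-1$. By interpolation, any $n-j$ prescribed values are taken by exactly one polynomial.

Let $\sigma$ be a uniformly random element of the group generated by permutations of the coordinates and permutations of the symbols within each coordinate.

\begin{lemma}\label{lem:random}
If $\Code$ is an MDS code of redundancy $j$, then $\Pr[x,y\in\sigma\Code]=q^{-j}M_j(d(x,y))$ for all $x,y\in[q]^n$.
\end{lemma}
\begin{proof}
The group is transitive on pairs at each given distance. Hence $\Pr[x\in\sigma\Code]=q^{-j}$, and $\Pr[y\in\sigma\Code\mid x\in\sigma\Code]=u(d(x,y))$ for some function $u$. If $x\in\sigma\Code$, then each $k$-dimensional subcube through $x$ contains exactly $q^{(k-j)_+}$ points of $\sigma\Code$. Summing over $y$ in one such subcube shows that $u$ satisfies \eqref{eq:M} for all $k\leq n$.
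\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $|\A|=m$. For $r\leq j<n$, choose an MDS code $\Code_j$ of redundancy $j$, and put $X_j:=|\A\cap\sigma\Code_j|$. By Proposition~\ref{prop:decomp} and Lemma~\ref{lem:random},
\begin{equation}\label{eq:identity}
\tfrac12\far{r}(\A,\A)=\sum_{j=r}^{n-1}\gamma_{r,j}\sum_{\{x,y\}\in\binom{\A}{2}}M_j(d(x,y))=\sum_{j=r}^{n-1}\gamma_{r,j}\,q^j\,\E\binom{X_j}2 .
\end{equation}
Fix $j$ and let $a:=\floor{m/q^j}$. Since $X_j$ is an integer, $(X_j-a)(X_j-a-1)\geq0$. Equivalently, $\binom{X_j}2\geq aX_j-\binom{a+1}2$. As $\E X_j=m/q^j$, it follows that
\[
q^j\,\E\binom{X_j}2\ \geq\ am-q^j\binom{a+1}2\ =\ \sum_{i=0}^{m-1}\floor{i/q^j}.
\]
Comparing \eqref{eq:identity} with \eqref{eq:lex} gives $\far{r}(\A,\A)\geq\far{r}(\Lex_m,\Lex_m)$, and \eqref{eq:complement} completes the proof.
\end{proof}

\begin{remark}\label{rem:other}
The proof shows that $\A$ is optimal if and only if, for each $r\leq j<n$, it meets every MDS code of redundancy $j$ in $\floor{m/q^j}$ or $\floor{m/q^j}+1$ points. So a set that is optimal in one power is optimal in all higher powers.

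The hypotheses on $q$ and $n$ were used only to supply the codes. Keevash~\cite{keevash} proved that MDS codes of any given length and redundancy exist over all sufficiently large alphabets. Hence Theorem~\ref{thm:exact} and Corollary~\ref{cor:riesz} also hold for all integers $q\geq q_0(n)$.
\end{remark}

\section{The general case for small dimensions}\label{sec:low}

Without the codes we lose the integrality of $X_j$, but the matrices $\mathbf M_j$ are still available. For real $s>0$, define
\[
\Phi_r(s):=\sum_{j\geq r}\gamma_{r,j}\,(q^{-j}-s^{-1})_+ ,
\]
and put $\Phi_r(0):=0$. Suppose that $m=aq^k\leq q^n$ with $1\leq a\leq q$. Each $q^j$ then either divides $m$ or is at least $m$, so $2\sum_{i<m}\floor{i/q^j}=(m^2q^{-j}-m)_+$. By \eqref{eq:lex}, for all $q$ and $n$,
\begin{equation}\label{eq:lexphi}
\far{r}(\Lex_m,\Lex_m)=m^2\,\Phi_r(m)\qquad\text{when } m=aq^k.
\end{equation}
Theorem~\ref{thm:allq} is thus the first part of the next lemma. The second part will start our induction.

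\begin{lemma}\label{lem:base}
Let $1\leq r\leq n$ and $\A,\B\subseteq[q]^n$, and put $s:=\sqrt{|\A||\B|}$. Then $\far{r}(\A,\B)\geq s^2\Phi_r(s)$ in each of the following cases:
\begin{itemize}
\item[(i)] $n\leq q+1$ and $\A=\B$;
\item[(ii)] $n\leq q/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathbf I$ be the identity matrix and $\mathbf J$ the all-ones matrix. By Proposition~\ref{prop:decomp},
\[
\far{r}(\A,\B)=\sum_{j=r}^{n-1}\gamma_{r,j}\;\mathbf 1_\A^{\top}(\mathbf M_j-\mathbf I)\mathbf 1_\B .
\]
It suffices to prove that $\mathbf 1_\A^{\top}(\mathbf M_j-\mathbf I)\mathbf 1_\B\geq(q^{-j}s^2-s)_+$ for each $j$. The left-hand side is nonnegative by Proposition~\ref{prop:M}(i).

Now consider the symmetric matrix $\mathbf E:=\mathbf M_j-\mathbf I-q^{-j}\mathbf J$. By Proposition~\ref{prop:M}, its eigenvalue on the constants is $-1$, and its other eigenvalues lie between $-1$ and $(\frac q{q-1})^{n-1}-1$. In case (i) this gives $\mathbf 1_\A^{\top}\mathbf E\mathbf 1_\A\geq-s$. In case (ii) we have $(\frac q{q-1})^{n-1}\leq e^{1/2}<2$, so $\mathbf E$ has operator norm $1$, and $\mathbf 1_\A^{\top}\mathbf E\mathbf 1_\B\geq-s$. Since $\mathbf 1_\A^{\top}\mathbf J\mathbf 1_\B=s^2$, the claim follows.
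\end{proof}

\section{The general case for large dimensions}\label{sec:high}

When $n$ is much larger than $q$, the matrices $\mathbf M_j$ can have negative entries and the last proof fails. We instead remove coordinates one at a time until Lemma~\ref{lem:base} applies. For this we replace $\Phi_r$ by a slightly smaller function that has the same values at powers of $q$.

Throughout this section, $q\geq C:=10^{16}$. We set
\begin{equation}\label{eq:constants}
K:=10^4,\quad \eps:=\log_qK\leq\tfrac14,\quad b:=1-\eps,\quad p:=\frac2{1+\eps},\quad R:=q^b=\frac qK,\quad \nu:=1-\frac1R .
\end{equation}
Note that $p(1-b/2)=1$.

\subsection{Interpolating between subcubes}

Define
\[
\pi_r(k):=P_r(k+1)-P_r(k)=\binom kr(q-1)^{r+1}q^{-k-1}.
\]
By \eqref{eq:count} we have $\Phi_r(q^k)=P_r(k)$, and $\Phi_r$ is affine in $s^{-1}$ between consecutive powers of $q$. Let $\Psi_r$ take the same values at the powers of $q$ and be affine in $s^{-b}$ between them. That is, for $k\geq0$ and $1\leq y\leq q$,
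\begin{equation}\label{eq:interp}
\Phi_r(yq^k)=P_r(k)+\pi_r(k)\frac{1-y^{-1}}{1-q^{-1}},\qquad
\Psi_r(yq^k):=P_r(k)+\pi_r(k)\frac{1-y^{-b}}{1-q^{-b}}.
\end{equation}
We put $\Psi_r:=0$ on $[0,1]$. Both functions are nondecreasing and vanish on $[0,q^r]$. We shall prove the following.

\begin{proposition}\label{prop:main}
Let $1\leq r\leq n$ with $n-r\leq q/C$. For all $\A,\B\subseteq[q]^n$, with $s:=\sqrt{|\A||\B|}$,
\[
\far{r}(\A,\B)\geq s^2\,\Psi_r(s).
\]
\end{proposition}

First we record the properties of $\Psi_r$ that we need. On $[q^k,q^{k+1}]$ it coincides with the function
\[
\psi_{r,k}(s):=P_r(k)+\frac{\pi_r(k)}\nu\big(1-R^ks^{-b}\big).
\]

\begin{lemma}\label{lem:psi}
The following hold.
\begin{itemize}
\item[(i)] $\Psi_r\leq\Phi_r$, and $1-\Psi_r\leq2K(1-\Phi_r)$.
\item[(ii)] Suppose that $n-1-r\leq(n-1)/K$. Then $\pi_r(k)\geq\pi_r(k-1)/R$ for $1\leq k\leq n-1$. Moreover, $\Psi_r\geq\psi_{r,k}$ on $(0,q^n]$ for $0\leq k\leq n-1$.
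\end{itemize}
\end{lemma}
\begin{proof}
The function $z\mapsto z^b$ is concave on $[1/q,1]$. It lies above its chord, which gives $\Psi_r\leq\Phi_r$ on taking $z=1/y$ in \eqref{eq:interp}. It lies below its tangent at $1/q$, so $y^{-b}-q^{-b}\leq K(y^{-1}-q^{-1})$. Since $\nu\geq1/2$,
\[
1-\Psi_r(yq^k)=1-P_r(k+1)+\pi_r(k)\frac{y^{-b}-q^{-b}}{\nu}\leq2K\big(1-\Phi_r(yq^k)\big).
\]

For (ii), note that $\pi_r(k-1)=0$ if $k\leq r$. If $r<k\leq n-1$, then $\pi_r(k-1)/\pi_r(k)=q(k-r)/k\leq R$. Hence $\pi_r(k)R^k$ is nondecreasing for $k\leq n-1$. Viewed as a function of $-s^{-b}$ for $s\in(0,q^n]$, the function $\Psi_r$ is therefore piecewise affine with nondecreasing slopes. It is convex, and so lies above each of its affine pieces.
\end{proof}

\subsection{Choosing a coordinate}

Given a coordinate, let $\A_i\subseteq[q]^{n-1}$ be obtained by taking the words of $\A$ that have symbol $i$ there and deleting that coordinate. Define $\B_i$ in the same way.

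\begin{lemma}\label{lem:coordinate}
Suppose that $n>q/2$, $n-r\leq q/C$ and $|\A||\B|\geq q^{2r}$. Then there is a coordinate for which $|\A_i|\leq e^{-5}|\A|$ and $|\B_i|\leq e^{-5}|\B|$ for all $i\in[q]$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be uniform on $\A$ and $\B$, and let $\Ent$ denote Shannon entropy with natural logarithms. By subadditivity, $\sum_j(\Ent X_j+\Ent Y_j)\geq2r\ln q$. Hence some coordinate $j$ satisfies
\[
(\ln q-\Ent X_j)+(\ln q-\Ent Y_j)\leq\frac{2(n-r)}n\ln q\leq\frac4C\ln q .
\]
With $a_i:=\Pr[X_j=i]$, we have $\ln q-\Ent X_j=\sum_i\big(a_i\ln(qa_i)-a_i+1/q\big)$, a sum of nonnegative terms. A term with $a_i>e^{-5}$ would be at least $e^{-5}(\ln q-6)$, which exceeds $(4/C)\ln q$. The same argument applies to $Y_j$.
\end{proof}

For such a coordinate, the inductive step reduces to two inequalities for functions on $[q]$. The first is a relative of hypercontractivity on a finite probability space (see Wolff~\cite{wolff}). We prove both in the appendix. Expectations and covariances refer to the uniform measure on $[q]$.

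\begin{proposition}\label{prop:tech}
Let $f,g:[q]\to[0,\infty)$ satisfy $\E f^p=\E g^p=1$ and $f^p,g^p\leq e^{-5}q$, and let $0\leq\rho\leq1/K$. Then
\begin{itemize}
\item[(i)] $|\Cov(f,g)|\leq K(1-\E f\,\E g)$;
\item[(ii)] $\displaystyle\E\min\Big\{\rho(fg)^p,\frac{fg}K\Big\}-\rho+\frac{\rho\Cov(f^p,g^p)-\Cov(f,g)}{q-1}\leq1-\E f\,\E g$.
\end{itemize}
\end{proposition}

\subsection{Finishing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on $n$. If $n\leq q/2$, the claim follows from Lemmas~\ref{lem:base}(ii) and~\ref{lem:psi}(i). It is also clear if $s\leq q^r$ or $s=q^n$. So assume that $n>q/2$ and $q^r<s<q^n$, which forces $2\leq r<n$. The induction hypothesis then applies to the parameters $(n-1,r)$ and $(n-1,r-1)$. Since $n-r\leq(n-1)/K$, Lemma~\ref{lem:psi}(ii) applies to both $r$ and $r-1$.

Choose $k$ with $q^k\leq s<q^{k+1}$, so that $r\leq k\leq n-1$. Put $\tau:=(s/q^k)^b$ and $\rho:=\tau/q$, and note that $\rho\leq1/K$. Abbreviate
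\[
\begin{aligned}
P&:=P_r(k), & P'&:=P_r(k-1), & P''&:=P_{r-1}(k-1),\\
\pi&:=\pi_r(k), & \pi'&:=\pi_r(k-1), & \pi''&:=\pi_{r-1}(k-1),
\end{aligned}
\]
and let $\kappa:=\pi-\pi'/R$. By Lemma~\ref{lem:psi}(ii), $\kappa\geq0$. Conditioning on one trial of the binomial distribution gives
\begin{equation}\label{eq:rec}
qP=P'+(q-1)P'',\qquad q\pi=\pi'+(q-1)\pi''.
\end{equation}
Also $P''-P'=\Pr[\mathrm{Bin}(k-1,1-1/q)=r]=\frac q{q-1}\pi'$. It follows that
\begin{equation}\label{eq:diff}
\pi'-\pi''=\frac q{q-1}(\pi'-\pi),\qquad \nu(P'-P'')+\pi'-\pi''=-\frac q{q-1}\,\kappa .
\end{equation}

\emph{Bounding the slices.} Take the coordinate given by Lemma~\ref{lem:coordinate}. Then
\begin{equation}\label{eq:slice}
\far{r}(\A,\B)=\sum_i\far{r}(\A_i,\B_i)+\sum_{i\neq i'}\far{r-1}(\A_i,\B_{i'}).
\end{equation}
The functions $f(i):=(q|\A_i|/|\A|)^{1/p}$ and $g(i):=(q|\B_i|/|\B|)^{1/p}$ satisfy the hypotheses of Proposition~\ref{prop:tech}. Fix $i,i'$, and put $v:=f(i)g(i')$ and $t:=\sqrt{|\A_i||\B_{i'}|}$. If $v>0$, then
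\[
t^2=\frac{s^2}{q^2}\,v^p,\qquad v^p\cdot R^{k-1}t^{-b}=\frac v\tau,
\]
where the second identity uses $p(1-b/2)=1$. For $i\neq i'$, the induction hypothesis and the bound $\Psi_{r-1}\geq\psi_{r-1,k-1}$ give
\begin{equation}\label{eq:off}
\frac{q^2}{s^2}\,\far{r-1}(\A_i,\B_{i'})\geq\Big(P''+\frac{\pi''}\nu\Big)v^p-\frac{\pi''}{\nu\tau}\,v .
\end{equation}
For $i=i'$ we keep two affine pieces of $\Psi_r$, namely
\[
\Psi_r(t)\geq\max\{\psi_{r,k-1}(t),\psi_{r,k}(t)\}=\psi_{r,k-1}(t)+\frac\kappa\nu\big(1-R^kt^{-b}\big)_+ .
\]
The induction hypothesis now gives
\begin{equation}\label{eq:on}
\frac{q^2}{s^2}\,\far{r}(\A_i,\B_i)\geq\Big(P'+\frac{\pi'}\nu\Big)v^p-\frac{\pi'}{\nu\tau}\,v+\frac\kappa\nu\Big(v^p-\frac R\tau v\Big)_+ .
\end{equation}
Both \eqref{eq:off} and \eqref{eq:on} hold trivially when $v=0$.

\emph{Summing the bounds.} Put $\omega:=\E f\,\E g$, $c:=\Cov(f,g)$ and $c_p:=\Cov(f^p,g^p)$. Then
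\[
\begin{aligned}
\sum_{i=i'}v^p&=q(1+c_p), &\qquad \sum_{i\neq i'}v^p&=q(q-1-c_p),\\
\sum_{i=i'}v&=q(\omega+c), & \sum_{i\neq i'}v&=q\big((q-1)\omega-c\big).
\end{aligned}
\]
Substitute \eqref{eq:off} and \eqref{eq:on} into \eqref{eq:slice}, and subtract $\Psi_r(s)=P+\frac\pi\nu(1-\frac1\tau)$. Using \eqref{eq:rec} and \eqref{eq:diff}, we obtain
\[
\nu\tau\Big(\frac{\far{r}(\A,\B)}{s^2}-\Psi_r(s)\Big)\geq\pi(1-\omega)-\frac{\pi'-\pi}{q-1}\,c-\frac{q\rho\kappa}{q-1}\,c_p+\kappa\,\E\Big(\rho(fg)^p-\frac{fg}K\Big)_+ .
\]
The last expectation equals $\rho(1+c_p)-\E\min\{\rho(fg)^p,fg/K\}$. Since $\pi=\kappa+\pi'/R$, the right-hand side is therefore
\[
\frac{\pi'}R\Big[1-\omega-\frac{R-1}{q-1}\,c\Big]+\kappa\Big[1-\omega+\rho-\E\min\Big\{\rho(fg)^p,\frac{fg}K\Big\}-\frac{\rho c_p-c}{q-1}\Big].
\]
The first bracket is nonnegative by Proposition~\ref{prop:tech}(i), because $0\leq\frac{R-1}{q-1}\leq\frac1K$. The second is nonnegative by Proposition~\ref{prop:tech}(ii). This completes the induction.
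\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
If $|\A||\B|\geq q^{2k}$, then Proposition~\ref{prop:main} and the monotonicity of $\Psi_r$ give $\far{r}(\A,\B)\geq|\A||\B|\,P_r(k)$. This is the stated inequality, and subcubes attain equality by the definition of $P_r(k)$.

For the last assertion we may assume that $m\geq2$. Choose $m'=aq^k$ with $1\leq a\leq q$ and $m/2\leq m'\leq m$. By Proposition~\ref{prop:main}, Lemma~\ref{lem:psi}(i) and \eqref{eq:lexphi},
\[
2D_q(m,n,r)+m\leq m^2(1-\Psi_r(m))\leq8K(m')^2(1-\Phi_r(m'))=8K\big(2\er(\Lex_{m'})+m'\big).
\]
The set $\Lex_m$ is connected, so $m'\leq m\leq2\er(\Lex_m)$. Hence $D_q(m,n,r)\leq16K\,\er(\Lex_m)$.
\end{proof}

\section{The case of small alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
We first show that every optimal set of size $q^{n-1}$ is a subcube. Let $\mathbf G$ be the $0$--$1$ matrix of the relation $d(x,y)\leq r$, and let $\chi$ be a nontrivial character. By symmetry, suppose that its support contains the first coordinate, and write $\chi(y)=\chi_1(y_1)\chi'(y')$ with $y'\in\mathbb Z_q^{n-1}$. The eigenvalue of $\mathbf G$ at $\chi$ is
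\[
\sum_{d(0,y)\leq r}\chi(y)=\sum_{d(0,y')=r}\chi'(y')\ \leq\ \Lambda:=\binom{n-1}r(q-1)^r,
\]
since the sum over $y_1$ vanishes whenever $d(0,y')<r$. As $q\geq3$, each unit vector is a difference of two words with exactly $r$ nonzero entries, so these words generate $\mathbb Z_q^{n-1}$. Equality therefore holds precisely when $\chi'$ is trivial.

Let $V$ be the row sum of $\mathbf G$. Expanding $\mathbf 1_\A$ in characters, for $|\A|=m$ we get
\[
2\er(\A)+m=\mathbf 1_\A^{\top}\mathbf G\mathbf 1_\A\leq V\frac{m^2}{q^n}+\Lambda\Big(m-\frac{m^2}{q^n}\Big),
\]
with equality if and only if $\mathbf 1_\A$ is a sum of functions of single coordinates. Such a sum takes at least three values if two of its terms are nonconstant. So for $m=q^{n-1}$, equality holds exactly for the $(n-1)$-dimensional subcubes.

Next we show that no such subcube contains a largest clique. In Theorem~\ref{thm:diam}, the size $|\F_0|=q^r$ does not depend on $n$, while $|\F_i|$ is strictly increasing in $n$ for $i\geq1$. Since $r\geq2$ and $n-r\geq q$,
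\[
|\F_1|=\big(1+(n-r+2)(q-1)\big)q^{r-2}>q^r .
\]
It follows that $N_q(n-1,r)<N_q(n,r)$.

Finally, $N_q(n,r)\leq q^{n-1}$, because a clique meets each coset of the subgroup of constant words at most once. Suppose there were nested solutions. The initial segment of size $N_q(n,r)$ would be a clique, and it would lie in the initial segment of size $q^{n-1}$, which would be a subcube. This is a contradiction.
\end{proof}

\section{Some open questions}

We conjecture that $\Lex_m$ is optimal in $H_{n,q}^r$ for every $m$ whenever $q\geq n-r+1$. Together with Theorems~\ref{thm:lindsey} and~\ref{thm:none}, this would decide, for all $q\geq3$, which powers have nested solutions. Theorem~\ref{thm:exact} proves the conjecture for prime powers $q\geq n-1$. In large dimension our results fall short of it in two ways: Theorem~\ref{thm:high} loses the factor $C$ in the threshold, and it gives the exact answer only at the sizes of subcubes.

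When $q\leq n-r$, the answer must involve Hamming balls as well as subcubes, and our methods do not give it. This includes the binary problem studied in~\cite{rr}. The analogous question of Rashtchian and Raynaud for the $\ell_1$-distance on $[q]^n$ is also untouched here.

\section{Appendix}

It remains to prove Proposition~\ref{prop:tech}. We keep the constants \eqref{eq:constants}, with $q\geq10^{16}$. Let $I:=\{x\geq0:\ x^p\leq e^{-5}q\}$, and define
\[
W(x):=e^{-4\eps}\max\{x,1\}^{p-2}.
\]
Since $p-2=-p\eps$ and $K=q^\eps$,
\begin{equation}\label{eq:W}
K\,W(x)=\Big(\frac q{e^4\max\{x^p,1\}}\Big)^{\eps}\geq e^{\eps}\qquad\text{for all }x\in I.
\end{equation}

\begin{lemma}\label{lem:var}
If $u:[q]\to[0,\infty)$ satisfies $\E u^p\leq1$ and has mean $\mu$, then $\mu\leq1$ and
\[
\E\big[W(u)(u-\mu)^2\big]\leq1-\mu^2 .
\]
\end{lemma}
\begin{proof}
Jensen's inequality gives $\mu\leq1$. As $1<p<2$, Taylor's theorem gives, for $x\geq0$,
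\[
x^p\geq\mu^p+p\mu^{p-1}(x-\mu)+\frac{p(p-1)}2\max\{x,1\}^{p-2}(x-\mu)^2 .
\]
Here $\frac{p(p-1)}2=\frac{1-\eps}{(1+\eps)^2}\geq e^{-4\eps}$. Now substitute $x=u$, take expectations, and use $\mu^p\geq\mu^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tech}]
Put $u:=(f+g)/2$, $\mu:=\E u$ and $\delta:=1-\mu^2$. The function $u$ takes values in $I$, and $\E u^p\leq1$ by convexity. Since $\E f\,\E g\leq\mu^2\leq 1$, we have $0\leq\delta\leq1-\E f\,\E g$. It thus suffices to prove both parts with $\delta$ in place of $1-\E f\,\E g$.

\paragraph{Part (i).} By Lemma~\ref{lem:var} and \eqref{eq:W}, we have $\Var f\leq K(1-(\E f)^2)$, and likewise for $g$. Hence
\begin{equation}\label{eq:cov}
|\Cov(f,g)|\leq\frac{\Var f+\Var g}2\leq K\Big(1-\frac{(\E f)^2+(\E g)^2}2\Big)\leq K\delta .
\end{equation}

\paragraph{Part (ii).} On $I$, the map $x\mapsto x^p$ has Lipschitz constant at most $2(e^{-5}q)^{b/2}$, because $(p-1)/p=b/2$. So $\Var(f^p)\leq4e^{-5b}R\Var f$, and likewise for $g$. By \eqref{eq:cov}, together with $RK=q$ and $b\geq3/4$,
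\begin{equation}\label{eq:covp}
\Cov(f^p,g^p)\leq4e^{-5b}q\,\delta\leq(q-1)\delta .
\end{equation}

Next, let $\zeta(x):=\min\{\rho x^{2p},x^2/K\}$, and let $\ell$ be the tangent line to $\rho x^{2p}$ at $x=\mu$. We claim that
\begin{equation}\label{eq:pointwise}
\zeta(x)-\ell(x)\leq e^{-\eps/2}\,W(x)(x-\mu)^2\qquad\text{for all }x\in I.
\end{equation}
For $x>1$ we have $\ell(x)\geq0$ and $x-\mu\geq x-1$, so
\begin{equation}\label{eq:large}
\zeta(x)-\ell(x)\leq\frac{x^2}K\leq\frac{(1-1/x)^{-2}}K\,(x-\mu)^2 .
\end{equation}

\textbf{Case 1: $x^p\leq\sqrt q$.} The second derivative of $\rho x^{2p}$ is at most $48/K$ on $[0,2]$. Using Taylor's theorem for $x\leq2$ and \eqref{eq:large} for $x>2$, we get $\zeta(x)-\ell(x)\leq\frac{24}K(x-\mu)^2$. On the other hand, the identity in \eqref{eq:W} gives
\[
e^{-\eps/2}K\,W(x)\geq e^{-9\eps/2}\sqrt K\geq100e^{-9/8}>24 .
\]

\textbf{Case 2: $x^p>\sqrt q$.} Now $x>q^{1/4}$, so $(1-1/x)^{-2}\leq\exp(4q^{-1/4})\leq e^{\eps/2}$. The last step uses $8\ln q\leq q^{1/4}\ln K$. By \eqref{eq:W} we have $e^{\eps/2}\leq e^{-\eps/2}K\,W(x)$, and so \eqref{eq:pointwise} follows from \eqref{eq:large}.

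\medskip
This proves the claim. Since $fg\leq u^2$, inequality \eqref{eq:pointwise} and Lemma~\ref{lem:var} give
\[
\E\min\Big\{\rho(fg)^p,\frac{fg}K\Big\}\leq\E\,\zeta(u)\leq\rho\mu^{2p}+e^{-\eps/2}\delta\leq\rho(1-\delta)+e^{-\eps/2}\delta .
\]
Combining this with \eqref{eq:cov} and \eqref{eq:covp}, we find that the left-hand side of (ii) is at most
\[
-\rho\delta+e^{-\eps/2}\delta+\rho\delta+\frac{K\delta}{q-1}=\Big(e^{-\eps/2}+\frac K{q-1}\Big)\delta .
\]
This is at most $\delta$, because $1-e^{-\eps/2}\geq\eps/4\geq K/(q-1)$ for $q\geq10^{16}$.
\end{proof}

\end{document}
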